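\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{tikz}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}
\newcommand{\Ang}{\mbox{\AA}}
\begin{document}

\title{Edge-Free Carbon Nanotube Bearing with Vanishing Static Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze theoretically a bearing in which a nanotube axle rests across
curved graphene supports, so that no shell edge enters the contact. We prove
that the static friction torque of an elastically stable contact decreases
as a stretched exponential of the axle radius, with relaxation included to
all orders. For rigid Lennard-Jones shells and an axle 18~nm in diameter,
the torque of the bearing is less than \mbox{$9\cdot10^{-23}$ Nm}. This is
six orders of magnitude below the value measured for nested shells of the
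same diameter.
\end{abstract}

\maketitle

Nanometer-scale rotors need bearings that yield to very small torques. The
first such rotors turned on the nested shells of a multiwalled carbon
nanotube (MWNT) \cite{Fennimore,Bourlon}. Bourlon \emph{et al.} found that an
18~nm axle started to move at about \mbox{$10^{-16}$ Nm}, which corresponds
to \mbox{$2\cdot10^{-15}$ N/\AA$^2$} \cite{Bourlon}. They suggested disorder
and dangling bonds at the shell ends as possible reasons why the rotor
stuck. Centimeter-long shells have since been made to slide at a few pascals,
but the total friction force was still about 1~nN \cite{Zhang}.

Ideal shells of incompatible symmetry should have almost no barrier to
rotation \cite{Merkle,Crespi,Damnjanovic}. The cancellation fails at the rim
of a real sleeve. In \emph{ab initio} calculations for a (5,0)@(14,0) pair,
roughening the rim raises the barrier from below 0.23~meV to 12.6~meV and
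the threshold force to 11~pN \cite{Popov}. A longer sleeve lowers the friction
per area, but it leaves this force unchanged.

A curved contact has no rim. Simulations have shown that incommensurate tips
slide easily \cite{Wenning}, until elasticity lets them lock locally
\cite{Sharp}. Recently, Gianetti \emph{et al.} showed that a corrugation
which tapers to zero at the boundary improves the scaling with size
\cite{Gianetti}. Their analytical result is a force of order $1/n$ for a
rigid chain of $n$ atoms, and they treated elasticity by simulation.

We show that a nanotube axle lying across a curved graphene support has a
static friction that falls faster than any power of its radius. This holds
for relaxed three-dimensional lattices of any chirality and under load,
provided that the contact is elastically stable. No atomically perfect rim
is needed. We then derive explicit bounds for rigid shells. They lie far
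below the measured forces and the calculated rim forces quoted above. These
are results for stated models at zero temperature, and no device has been
built.

\begin{figure}
\begin{tikzpicture}[scale=0.85]
\draw (-2.1,0.15) rectangle (2.1,0.65);
\draw[dashed,->] (-2.3,0.4)--(2.4,0.4) node[right]{$\be$};
\draw[thick] (0,0) arc (90:62:3.5);
\draw[thick] (0,0) arc (90:118:3.5);
\node at (0,-0.5) {support, $R'$};
\node at (0,1.0) {axle, $R$};
\node at (-2.1,1.3) {(a)};
\begin{scope}[shift={(4.8,0.4)}]
\draw (0,0) circle (0.4);
\draw[thick] (-1.1,0.4)--(0.3,-1.0);
\draw[thick] (1.1,0.4)--(-0.3,-1.0);
\draw[very thick] (-0.2,0.42)--(0.4,0.42);
\node at (-1.1,0.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) One contact seen from the side. (b) A notch seen along the axle.
Its two supports lie one behind the other. The plate is fixed to the axle
between two notches.}
\end{figure}

Figure 1 shows the design. Each support is a graphene cylinder, such as a
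larger nanotube or a coated ridge. Two supports form a notch, in which
adhesion holds the axle, and two notches fix the axis. The ends of the axle
overhang the supports. It is thus enough to study one contact between two
long, defect-free cylinders.

The axle has radius $R$, the support has radius $R'$, and the gap $d$ is set
by the load, with $d\le R\le R'$. In the tangent plane, $\be$ and $\bc$ are
the axial and circumferential unit vectors of the axle. Primes refer to the
support. The axes cross at an angle $\alpha$ between $60^\circ$ and
$120^\circ$. Unrolled onto the tangent plane, the two lattices have
reciprocal vectors $\bG$ and $\bG'$ and differ by a twist $\psi$. The
shortest reciprocal vector has length $G_0=4\pi/\sqrt3a$, with
$a=2.46$~\AA. We write $\bD=\bG-\bG'$.

Sliding each tube along its axis and turning it about that axis shifts its
unrolled lattice by a vector $\bs$ or $\bs'$. A rotation $\theta$ of the
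axle adds $R\theta\bc$ to $\bs$. The energy $E(\bs,\bs')$ is periodic in
both vectors, with Fourier components $E_{GG'}e^{i(\bG\cdot\bs-\bG'\cdot\bs')}$.
The largest torque that the contact can hold is
\begin{equation}
\tau_s=\max_{\bs,\bs'}\Big|\frac{\partial E}{\partial\theta}\Big|
\le R\sum_{\bG\ne0,\,\bG'}|\bG\cdot\bc|\,|E_{GG'}| .
\label{torque}
\end{equation}

The tubes interact through $W=\sum_{ij}v(r_{ij})$. We assume that $v$ is
analytic, with $|v|\le K|r|^{-6}$, for $|r|\ge d/4$ in a sector around the
positive axis. The Lennard-Jones and Morse potentials are examples. Each
atom has a displacement $u_i$, measured in a frame carried by its tube, and
feels a force $f_i=-\partial W/\partial u_i$. Equilibrium means
$u=\mathcal Cf$. The compliance $\mathcal C$ is any bounded symmetric matrix
that respects the lattice symmetries, and it describes shells held by a
stiff core. The norm $\|u\|$ is the maximum of $|u_i|$ over the atoms. The
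relaxed energy is $E=W+\frac12\sum_iu_i\cdot f_i$. Since $\mathcal C$ is
symmetric, the variation of $u$ drops out of $\partial E/\partial\theta$,
which is therefore the torque.

We call the contact stable if it has an equilibrium that is continuous and
periodic in $(\bs,\bs')$, up to relabeling of the atoms, and that meets two
conditions. First, $\|u\|\le d$ and no $r_{ij}$ is less than half its
undeformed value $r^0_{ij}$. Second, with $W''$ the Hessian of $W$,
$1+\mathcal CW''$ is invertible and
\begin{equation}
\|(1+\mathcal CW'')^{-1}\mathcal C\|\le\chi .
\label{stable}
\end{equation}
This excludes stick-slip jumps, but it does not require weak relaxation.
Tubes with small enough $\|\mathcal C\|$ are stable at every radius, because
$u\mapsto\mathcal Cf$ is then a contraction on $\|u\|\le d/4$.

Our main result is that a stable contact with $\psi=30^\circ$ obeys
\begin{equation}
\tau_s\le C_1R\sqrt{RR'}\,\exp\!\big[-c_1(R/d)^{1/4}\big].
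\label{main}
\end{equation}
The positive constants $C_1$ and $c_1$ depend on $v$, $a$, $d$ and $\chi$,
but not on the radii or the chiralities. This twist can be reached for any
two chiralities by choosing $\alpha$. For almost every other twist the same
bound holds with any exponent below $1/4$, and with constants that also
depend on the twist and the exponent.

The idea of the proof is to move both lattices together through the contact.
This leaves their registry unchanged, and it takes a distance of order
$\sqrt{Rd}$ to change the gap appreciably. The energy is therefore analytic
in a wide strip in this direction. The proof has four steps, in which
$O(\cdot)$ is uniform in $R$ and $R'$.

First we bound the lattice sums. A ball of radius $x\ge d$ contains $O(x^2)$
atoms of either tube. An atom at distance $x$ from the other tube thus has
$\sum_j(r^0_{ij})^{-6}=O(x^{-4})$. The axle atoms within a distance $x$ of
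the support lie in a patch of width $O(\sqrt{Rx})$ and length
$O(\sqrt{R'x}+x)$, so there are $O(\sqrt{RR'}\,x^{3/2})$ of them. Summing over
$x$ gives
\begin{equation}
\sum_{ij}(r^0_{ij})^{-6}=O(\sqrt{RR'}).
\label{count}
\end{equation}

Second, we fix real $(\bs,\bs')$ and move to $(\bs+t\by,\bs'+t\by')$ with
complex $t$. The real vectors $\by$ and $\by'$ satisfy
\begin{equation}
\begin{gathered}
|\by-\by'|\le\eta d,\\
|\by\cdot\bc|\le\eta\sqrt{Rd},\qquad |\by'\cdot\bc'|\le\eta\sqrt{R'd},
\end{gathered}
\label{dirs}
\end{equation}
where $\eta$ is a small number chosen below. The axle turns by
$\vartheta=t\,\by\cdot\bc/R$. Consider an atom whose undeformed height above
the tangent plane of its tube is $h$. Its circumferential direction differs
from $\bc$ by a vector of length $\sqrt{2h/R}$. For $\eta|t|\le1$, its motion
therefore differs from the translation $t\by$ by at most
\[
R|\vartheta|\Big(\sqrt{\frac{2h}{R}}+\frac dR\Big)+|\vartheta|^2(R+d)
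\le4\eta|t|(d+h).
\]
The same holds on the support. Since $r^0_{ij}\ge d+h_i+h_j$, every
separation vector changes by at most $9\eta|t|\,r^0_{ij}$. A further complex
displacement $\delta u$ changes it by $O(\|\delta u\|)$. Hence there is a
constant $\epsilon>0$ such that all the distances remain in the domain of
$v$, with modulus at least $r^0_{ij}/4$, when $\eta|t|<\epsilon$ and
$\|\delta u\|<\epsilon d$. In this region $f$ is analytic and $\|f\|$ is
bounded by a constant $F$.

Third, we let the lattices relax at complex $t$. If $u$ is the equilibrium
at $t=0$, the equation for $u+\delta u$ reads
\[
\begin{gathered}
\delta u=(1+\mathcal CW'')^{-1}\mathcal C\,\mathcal N,\\
\mathcal N=f(u+\delta u,t)-f(u,0)+W''\delta u .
\end{gathered}
\]
For $|t|\le1$ and $\|\delta u\|\le\sqrt\eta\,d$, Cauchy's estimates give
$\|\mathcal N\|=O(\eta F)$ and a Lipschitz constant $O(\sqrt\eta F/d)$ in
$\delta u$. By Eq.~(\ref{stable}), the equation defines a contraction of this
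ball once $\eta$ is small enough, and the choice of $\eta$ does not depend
on the radii. The fixed point is analytic in $t$. By uniqueness, it is the
physical equilibrium for small real $t$. Thus $E$ is analytic for $|t|\le1$,
and Eq.~(\ref{count}) gives $|E|\le M=O(\sqrt{RR'})$ there.

It follows that $|\partial_t^nE|\le n!\,M$ at every real $(\bs,\bs')$. Taking
Fourier coefficients gives $X^n|E_{GG'}|\le n!\,M$, where
$X=|\bG\cdot\by-\bG'\cdot\by'|$. We divide by $2^nn!$ and sum over $n$ to get
$|E_{GG'}|\le2Me^{-X/2}$. Four choices are allowed by Eq.~(\ref{dirs}). We
can take $\by$ of length $\eta d$ along $\bG$ with $\by'=0$, or the same with
the tubes exchanged. We can also take $\by=\by'=\eta\sqrt{R'd}\,\be$ or
$\by=\by'=\eta\sqrt{Rd}\,\be'$. The geometric mean of the four bounds is
\begin{multline}
|E_{GG'}|\le2M\exp\Big\{-\frac\eta8\Big[d\,(|\bG|+|\bG'|)\\
+\sqrt{R'd}\,|\bD\cdot\be|+\sqrt{Rd}\,|\bD\cdot\be'|\Big]\Big\}.
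\label{fourier}
\end{multline}

Fourth, we show that $\bD$ cannot be small unless $\Gamma=|\bG|+|\bG'|$ is
large. At $\psi=30^\circ$ there are axes in which
$\bG=\frac12G_0(\sqrt3j,l)$ and $\bG'=\frac12G_0(l',\sqrt3j')$, with integer
$j,l,j',l'$. If the integers $j$ and $l'$ are not both zero, then
$|3j^2-l'^2|\ge1$, and so $|\sqrt3j-l'|\ge1/(\sqrt3|j|+|l'|)$. The same
applies to $j'$ and $l$. Hence $|\bD|\ge G_0^2/4\Gamma$ for $\bG\neq0$. Also,
$|\bD\cdot\be|+|\bD\cdot\be'|\ge|\bD|\sin\alpha$. The square bracket in
Eq.~(\ref{fourier}) is then at least
\[
\frac{d\Gamma}2+\Big(\frac{d\Gamma}2+\frac{G_0^2\sqrt{Rd}}{5\Gamma}\Big)
\ge\frac{d\Gamma}2+\frac{G_0d}{2}\Big(\frac Rd\Big)^{1/4}.
\]
The first term makes the sum in Eq.~(\ref{torque}) converge, and the second
gives Eq.~(\ref{main}).

For a general twist, vectors of unequal length have $|\bD|\ge G_0^2/\Gamma$,
because their squared lengths are integer multiples of $G_0^2$. By the
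divisor bound, the number of pairs of equal length $\sqrt nG_0$ grows more
slowly than any power of $n$. Each pair has $|\bD|<G_0n^{-\nu/2}$ on a set
of twists of measure $O(n^{-(\nu+1)/2})$. These measures have a finite sum
for $\nu>1$. By the Borel--Cantelli lemma, almost every twist then has
$|\bD|\ge{\rm const}\cdot\Gamma^{-\nu}$. The argument above gives the
exponent $1/(2\nu+2)$, which completes the proof.

We now bound the static friction in absolute terms. For this we take rigid
shells, $\alpha=90^\circ$, and $v=B/r^{12}-A/r^6$ with
$A=15.2$~eV\AA$^6$ and $B=24100$~eV\AA$^{12}$ \cite{Girifalco}. We use
\[
\begin{gathered}
v=\int_0^\infty\! w\,\frac{e^{-\kappa r}}r\,d\kappa,\qquad
w=\frac{B\kappa^{10}}{10!}-\frac{A\kappa^4}{4!},\\
\frac{e^{-\kappa r}}r=\int\frac{d^2q}{2\pi Q}\,
e^{i\mathbf q\cdot\boldsymbol\rho-Q(d+h_i+h_j)},
\end{gathered}
\]
where $\boldsymbol\rho$ is the separation in the tangent plane and
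$Q^2=\kappa^2+q^2$. The atomic density has Fourier coefficients $n_0\beta_G$,
with $n_0=4/\sqrt3a^2$ and $|\beta_G|\le1$. Write $\bG=k\be+g\bc$ and
$\bG'=g'\be+k'\bc$. The integrals along the two axes set
$\mathbf q=k\be+k'\bc$, and they leave the exact expression
\begin{gather}
|E_{GG'}|=2\pi n_0^2\,\Big|\beta_G\beta_{G'}\!\int_0^\infty\!
wJJ'\,\frac{e^{-Qd}}Q\,d\kappa\Big|,\label{exact}\\
J=R\int_{-\pi}^{\pi}e^{iR(g\varphi-k'\sin\varphi)-QR(1-\cos\varphi)}\,
d\varphi .\nonumber
\end{gather}
Here $J'$ is obtained by replacing $(R,g,k')$ with $(R',g',k)$.

Since $gR$ is an integer, the integrand of $J$ is periodic and the contour
can be shifted. Let $\lambda^2=\kappa^2+k^2$ and $\Lambda^2=\kappa^2+|\bG|^2$.
On the line ${\rm Im}\,\varphi={\rm arsinh}(g/\lambda)-{\rm arsinh}(k'/\lambda)$
the integrand has modulus $\exp[-R\Phi-R\Lambda(1-\cos{\rm Re}\,\varphi)]$,
where
\[
\Phi=\int_g^{k'}\frac{(\xi-g)\,d\xi}{\sqrt{\lambda^2+\xi^2}}
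\ge\frac{(k'-g)^2}{2\max(Q,\Lambda)} .
\]
With $1-\cos\varphi\ge2\varphi^2/\pi^2$, we obtain
$|J|\le(\pi^3R/2\Lambda)^{1/2}e^{-R\Phi}$, and likewise for $J'$. Put
$x=|\bD\cdot\bc|$, $x'=|\bD\cdot\be|$ and $N=\max(Q,\Lambda,\Lambda')$. Then
\begin{equation}
\begin{gathered}
R|E_{GG'}|\le P\,|\beta_G\beta_{G'}|\int_0^\infty
\frac{\bar w\,e^{-S}\,d\kappa}{Q\sqrt{\Lambda\Lambda'}},\\
S=Qd+\frac{Rx^2+R'x'^2}{2N},
\end{gathered}
\label{term}
\end{equation}
where $P=\pi^4n_0^2R\sqrt{RR'}$ and $\bar w$ is $w$ with both terms taken
positive.

A large support radius strongly suppresses any mismatch along the axle. We
choose the orientations to exploit this. Regard the tangent plane as the
complex plane, with $\bc$ real, and let $\omega=e^{i\pi/3}$. The support has
reciprocal lattice $G_0\mathbb Z[\omega]$, so its zigzag direction is along
$\be$. The lattice of the axle is this one multiplied by $\zeta/\bar\zeta$,
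where $\zeta=3+\omega$ or $3+2\omega$. The norm $p=\zeta\bar\zeta$ is the
prime 13 or 19. The axle direction is then the lattice vector $\zeta^2$,
with indices (8,7) or (5,16). Its chiral indices are a multiple of (22,1) or
(26,11), with the appropriate handedness.

Because $\zeta$ and $\bar\zeta$ are coprime, the vectors common to both
lattices form $G_0\zeta\mathbb Z[\omega]$, and the shortest have length
$\sqrt pG_0$. Every $\bD$ lies in $(G_0/p)\zeta\mathbb Z[\omega]$, so $x'$ is
a multiple of $2\pi/pa$. If $x'=0$, then $p\bD/G_0$ is an ordinary integer
divisible by $\zeta$, and hence by $p$. Thus $\bD\ne0$ implies either
$x'\ge2\pi/pa$ or $x\ge G_0$.

For $\bD=0$ we have $Q=\Lambda=\Lambda'\ge|\bG|$. The corresponding term of
Eq.~(\ref{torque}) is at most $P|\beta_G|^2V(G)|g|/G$, with $G=|\bG|$ and
\[
V(G)=\frac B{120}\Big(\frac G{2d}\Big)^5K_5(Gd)
+\frac A2\Big(\frac G{2d}\Big)^2K_2(Gd).
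\]
This is the integral of $\bar we^{-Qd}/Q$ in terms of modified Bessel
functions. The six shortest vectors have $|\beta_G|^2=1/4$ and
$\sum|g|/G\le4$, so they contribute at most $PV(\sqrt pG_0)$. The next ones
are $\sqrt3$ times longer. Since $e^zK_n(z)$ decreases and $\sqrt pG_0d>30$
below, all the longer vectors together add less than 1\%.

For $\bD\ne0$, let $m=\max(x,x')$. We have $Q\ge N-m$ and
$md\le Rm^2/4N+Nd^2/R$. Therefore $S\ge DN+b/N$, where
\[
\begin{gathered}
D=d\,(1-d/R),\\
b=\tfrac14\min\big\{RG_0^2,\;(2R'-R)(2\pi/pa)^2\big\}.
\end{gathered}
\]
From here on we use eV and \AA\ as units. Since
$N\ge0.8\kappa+0.6\max(|\bG|,|\bG'|)$,
\[
\begin{aligned}
S&\ge S_0+1.25N\ge S_0+\kappa+\mu(|\bG|+|\bG'|),\\
S_0&=2\sqrt{b\,(D-1.25)},\qquad \mu=0.375 .
\end{aligned}
\]
With $Q\sqrt{\Lambda\Lambda'}\ge\kappa^2$, the bound factorizes. The integral
over $\kappa$ is $B/90+A/12<269.1$. Poisson summation over the direct
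lattice vectors $\boldsymbol\ell$ gives
\[
\sum_{\bG}e^{-\mu|\bG|}=\frac{4\pi}{\sqrt3G_0^2}\sum_{\boldsymbol\ell}
\frac{\mu}{(\mu^2+\ell^2)^{3/2}}<6.2,
\]
where we used $\sum_{\ell\ne0}\ell^{-3}<11.1/a^3$. Differentiating in $\mu$
gives $\sum|\bG|e^{-\mu|\bG|}<8\pi/(\sqrt3G_0^2\mu^3)<32$, because the terms
with $\ell\neq0$ are negative. The product of the three factors is below
$5.4\cdot10^4$. Adding the two classes of terms, we find
\begin{equation}
\tau_s\le P\big[1.01\,V(\sqrt pG_0)+5.4\cdot10^4\,e^{-S_0}\big].
\label{number}
\end{equation}

Table I evaluates Eq.~(\ref{number}) at $d=2.9$~\AA. The integrand in
Eq.~(\ref{term}) decreases with $d$, so the bounds also hold at all larger
gaps. To leading order in $d/R$, the term $\bG=\bG'=0$ gives the normal force
$4\pi^2n_0^2\sqrt{RR'}\,(B/10d^{10}-A/4d^4)$. It vanishes at
$d=2.93$~\AA. For the smaller axle the table thus covers loads from a
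compression of about 30~nN to pull-off at about 145~nN.

\begin{table}
\caption{Bounds for one rigid contact. The contact area is taken as
$2\pi\sqrt{RR'}\times1$~\AA, the region where the gap is within 1~\AA\ of its
minimum.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Axle & (220,10) & (390,165)\\
\hline
$p$ & 13 & 19\\
$R$ (\AA) & 88.16 & 193.3\\
$R'$ ($\mu$m) & 1 & 4\\
$P$ (\AA$^{-2}$) & $1.174\cdot10^6$ & $7.62\cdot10^6$\\
$V$ (eV\AA$^2$) & $5.66\cdot10^{-11}$ & $1.98\cdot10^{-13}$\\
$S_0$ & 34.53 & 48.1\\
\hline
Torque (Nm) & $<2.2\cdot10^{-23}$ & $<2.5\cdot10^{-25}$\\
Force (N) & $<2.4\cdot10^{-15}$ & $<1.3\cdot10^{-17}$\\
Force/area (N/\AA$^2$) & $<4.1\cdot10^{-19}$ & $<8\cdot10^{-22}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The four contacts of the 18~nm axle hold less than
\mbox{$9\cdot10^{-23}$ Nm}, compared with \mbox{$10^{-16}$ Nm} in
Ref.~\cite{Bourlon}. Electrostatic torque is quadratic in the bias, so the
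40~V threshold of that device would scale to about 40~mV. The force per
contact is more than five orders of magnitude below that of
Ref.~\cite{Zhang}, and more than three below the rough-rim value of
Ref.~\cite{Popov}. The larger axle is also below Ref.~\cite{Zhang} in force
per area, at less than 0.08~Pa. Nested shells with exactly symmetric rims
could in principle do as well. With the same potential, however, the lateral
force on one atom 3.4~\AA\ above graphene is about 1~pN. A single atom
missing from such a rim thus costs several hundred times the bound for a
whole contact.

The two results have different limits. Equation~(\ref{main}) includes
relaxation, but we have not evaluated its constants or verified stability
for a real MWNT. Its uniformity in $R$ fails if flattening grows without
bound, or if the contact locks as in Ref.~\cite{Sharp}. Table I is explicit,
but it treats only the two facing shells and takes them as rigid. Relaxation
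can increase the corrugation substantially \cite{Minkin}, and the
Lennard-Jones potential underestimates it by more than an order of magnitude
\cite{Popov}. The table is therefore not a guaranteed bound for a device.

The remaining requirements are only estimates. The orientation error should
be small compared with $2\pi/(p^{3/2}aG_0)$, which is about $1^\circ$ for
$p=13$. The band of the axle that passes through the contact, a few tens of
nanometers long, must be clean and free of defects. The parts of the axle
farther than $L$ from a support add a torque of order $\pi^2n_0^2AR^2/L^4$ at
most, however rough their ends. This is about \mbox{$3\cdot10^{-26}$ Nm} for
the smaller axle and $L=100$~nm. Stray electrostatic and dispersion torques
on the plate may well exceed the friction of the bearing. Kinetic friction
is left for further work.

Several ingredients have precedents. That a smoothly fading contact helps
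superlubricity is the point of Refs.~\cite{Wenning,Gianetti}. Wang and Ye
used a translation of the moir\'e pattern to show that an infinite continuum
interface has no bulk barrier \cite{WangYe}. Our second step can be read as
a quantitative version of that idea for a finite atomic contact.
Equation~(\ref{exact}) is the graphene counterpart of the expansion of
Kornyshev and Leikin for crossed charged rods \cite{Kornyshev}. Balancing
analyticity against small denominators is standard in averaging theory. To
our knowledge, the bounds (\ref{main}), (\ref{fourier}) and (\ref{number})
are new.

\end{document}
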